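\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\sl Proof:}\enspace}{\quad$\Box$\medbreak}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\sX{\mathcal{X}}
\def\sG{\mathcal{G}}
\def\sH{\mathcal{H}}
\def\sE{\mathcal{E}}
\def\sK{\mathcal{K}}
\def\sF{\mathcal{F}}
\def\sM{\mathcal{M}}
\def\fm{\mathfrak{m}}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\Log{\operatorname{Log}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\Ind}[1]{\mathbb{I}_{\{#1\}}}

\begin{document}

\title{Interacting diffusions on random graphs with diverging average degrees: fluctuations and deviations at all scales}
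\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ diffusions that interact along the edges of a random graph, possibly inhomogeneous, with average degree of order $np$. For smooth Hamiltonian interactions, Oliveira and Reis proved that the empirical measure has the same large deviations as in the dense model once $np\to+\infty$. We show that this condition also gives the same moderate deviations and the same central limit theorem around the mean. Earlier central limit theorems required $np\gg\sqrt n$. All our results, including a quenched large deviations principle in the $\tau$-topology, hold for bounded measurable path-dependent interactions and arbitrary initial laws. We also compute the bias of order $1/np$, which shows that $np\gg\sqrt n$ is the exact threshold for centering at the McKean-Vlasov limit. The main estimate says that, on any time horizon, the Laplace transform of the empirical measure has no zeros in a fixed complex ball, where its normalized logarithm converges at the optimal rate $1/np$.
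\end{abstract}

\section{Introduction}

How many connections does a network of diffusions need in order to behave like a mean-field system? The noisy Kuramoto model is a good test case. Let $(G_{ij})$ be the adjacency matrix of an Erd\H{o}s-R\'enyi graph with $n$ vertices and edge probability $p=p(n)$, and let
\begin{equation}\label{eq:kuramoto}
d\theta_i(t)=\Big(\frac{K}{np}\sum_{j=1}^nG_{ij}\sin(\theta_j(t)-\theta_i(t))+\omega_i\Big)dt+d\widetilde B_i(t),
\end{equation}
with i.i.d. initial states, i.i.d. frequencies $\omega_i$ and independent Brownian motions $\widetilde B_i$. Write $L_n$ for the empirical measure of the pairs $(\theta_i,\omega_i)$, and $\overline L_n$ for the same object when $p=1$.

Oliveira and Reis \cite{OR} proved that, if $np\to+\infty$, then $L_n$ and $\overline L_n$ have the same McKean-Vlasov limit $Q$ and the same large deviations principle (LDP). Their theorem covers inhomogeneous graphs and Hamiltonian interactions with Lipschitz derivatives. They also asked whether the two systems have the same fluctuations \cite[Question 2]{OR}. Positive answers were later given for $p$ bounded below \cite{BBW}, for $np\gg n^{3/4}$ \cite{CLP}, and recently for $np\gg n^{1/2}$ \cite{SY}. Two questions remain.

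\begin{question}\label{q:scales}
Is $np\to+\infty$ enough for the two systems to match at every scale, from Gaussian fluctuations to large deviations? What changes at $np\approx\sqrt n$?
\end{question}

\begin{question}\label{q:reg}
Does any of this depend on the regularity or the structure of the interaction?
\end{question}

\subsection{Our contribution}

We answer both questions. Suppose only that the interaction is bounded, measurable and nonanticipating. Theorem \ref{thm:main} says:
\begin{center}
If $np\to+\infty$, then $L_n$ and $\overline L_n$ have the same large deviations and,\\ around their means, the same moderate deviations and Gaussian fluctuations.
\end{center}
The condition on $p$ cannot be relaxed. The LDP holds in the $\tau$-topology, and also conditionally on the graph. The central limit theorem (CLT) holds for every bounded measurable function $h$ of the trajectory, with a Berry-Esseen bound of order $n^{-1/2}+(np)^{-1}$, and it has a quenched version.

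The scale $\sqrt n$ enters only through the mean. We prove that
\[
\E L_n(h)=Q(h)+\frac{\beta(h)}{np}+O\Big(\frac1{(np)^2}+\frac1n\Big)
\]
for an explicit $\beta(h)$, which can be nonzero even for (\ref{eq:kuramoto}). In that case the CLT may be centered at $Q$ if and only if $np\gg\sqrt n$.

Except for the LDP, these results come from Theorem \ref{thm:laplace}. For complex $h$ in a ball whose radius does not depend on $n$ or $p$, it states that $\E e^{nL_n(h)}\neq0$ and
\[
\Big|\frac1n\log\E e^{nL_n(h)}-\Lambda(h)\Big|\le\frac{C\|h\|_\infty}{np},
\]
where $\Lambda$ is the limit for the dense system.

\subsection{Discussion and further background}

For dense systems, the LDP with media variables is due to dai Pra and den Hollander \cite{DPdH}. The CLT on path space, with the variance that appears below, goes back to Sznitman \cite{Sz} and Shiga and Tanaka \cite{ST}. Like them, we expand a Girsanov density around independent McKean-Vlasov diffusions. Lacker \cite{La} used Girsanov's theorem and the $\tau$-topology to treat measurable drifts, and Hoeksema et al. \cite{HHMT} proved LDPs for dense systems with singular drifts. Sharp bounds on correlations of each fixed order, for bounded kernels on the complete graph, are in \cite{HCR,DJ}.

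On random graphs, Coppini, Dietert and Giacomin \cite{CDG} proved a quenched LDP for Lipschitz coefficients when $\liminf np/\log n>0$. The comparison in \cite{OR} does not need a Hamiltonian, but it is a Gronwall argument and needs Lipschitz coefficients.

The closest results on fluctuations are those of Coppini, Lu\c{c}on and Poquet \cite{CLP} and of Shkolnikov and Yeung \cite{SY}. Both concern time marginals, for smooth interactions, centered at the McKean-Vlasov limit. In \cite{SY} the Erd\H{o}s-R\'enyi interaction is normalized by the actual degrees, and the threshold $np\gg\sqrt n$ is expected to be sharp. Corollary \ref{cor:center} proves sharpness for the normalization (\ref{eq:kuramoto}). Lu\c{c}on and Stannat \cite{LS} found a similar transition in a spatial model.

These papers also have features that we do not cover: initial data that are not i.i.d. \cite{CDG,CLP}, nonconstant diffusion coefficients \cite{CDG}, deterministic interaction matrices \cite{SY}, and convergence of the fluctuation field as a process in a Sobolev space \cite{CLP,SY}.

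Our main tool is a cluster expansion. That a zero-free Laplace transform yields a CLT was observed by Bryc \cite{Br}, and expansions of dynamical Laplace transforms were used for hard spheres over short times in \cite{BGSS}. Three points allow us to reach arbitrary times and arbitrarily slow growth of $np$. First, once the interaction is centered, a cluster with few cycles, few test functions and few repeated edges consists mostly of long chains, and causality makes a chain factorially small. Second, the expansion still gives no control on clusters with more than $cn$ vertices. We remove these by analytic continuation in a coupling constant, using an a priori bound in a complex strip. Third, vertices of very large degree would destroy that bound, so we do not vary their coupling constant.

\subsection{Organization}

Section \ref{sec:prelim} collects standard tools and Section \ref{sec:models} describes the models. The main theorem is stated in Section \ref{sec:main}, where it is reduced to the estimate on Laplace transforms (Section \ref{sec:laplace}) and the LDP (Section \ref{sec:ldp}). Two exponential moment bounds are proven in Section \ref{sec:aux}. The appendix contains a saddle point computation.

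\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\nu(h)=\int h\,d\nu$ and $\|h\|=\sup|h|$. The principal logarithm is $\Log$, and $H(\cdot\mid\cdot)$ is relative entropy.

Let $\sM_1(\sX)$ be the set of probability measures on a Polish space $\sX$. The maps $\nu\mapsto\nu(h)$, with $h$ bounded and measurable, generate its $\sigma$-field and its {\em $\tau$-topology}. A {\em basic neighborhood} of $\nu$ of radius $\varrho$ is a set $\{\nu':\max_{a\le k}|\nu'(h_a)-\nu(h_a)|<\varrho\}$. Random measures $L_n$ satisfy the LDP in this topology, with good rate function $I$, if $I$ has compact level sets and, for all measurable $A$,
\[
-\inf_{{\rm int}A}I\le\liminf_n\frac1n\log\PP(L_n\in A)\le\limsup_n\frac1n\log\PP(L_n\in A)\le-\inf_{\overline A}I.
\]
This implies the LDP in the weak topology. We use three known results.

\begin{itemize}
\item {\em Sanov's theorem} \cite[Theorem 6.2.10]{DZ}. The empirical measures of i.i.d. samples from $P$ satisfy this LDP with $I=H(\cdot\mid P)$. In particular, the upper and lower exponential rates of the probability of a basic neighborhood of $\nu$ both decrease to $-H(\nu\mid P)$ as the neighborhood shrinks.
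\item {\em Finner's inequality} \cite{Fi}. If $F_i\ge0$ are functions of finitely many independent variables, and each variable appears in at most two of them, then $\E\prod_iF_i\le\prod_i(\E F_i^2)^{1/2}$.
\item {\em The two-constants theorem} \cite[Section 4.3]{Ra}. Let $\Omega\subset\mathbb C$ be an open rectangle containing the point $1$ and a closed disc $D$. There is $\vartheta\in(0,1)$ such that $|g(1)|\le(\sup_D|g|)^\vartheta(\sup_\Omega|g|)^{1-\vartheta}$ for all entire $g$.
\end{itemize}

We also need a standard way to compare two drifts.

\begin{lemma}\label{lem:girsanov}
Let $P,P'$ be obtained by Girsanov's theorem from one measure, by giving bounded progressive drifts $a,a'$ to a Brownian motion in $\R^m$. Call $V_t=\int_0^t|a-a'|^2$ the {\em energy} between them. Let $\tau\le T$ be a stopping time, and $A\in\sF_\tau$ an event on which $V_\tau\le x$. Then, for $0<\alpha<1$,
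\[
P(A)\le P'(A)^\alpha\exp\Big(\frac{\alpha x}{2(1-\alpha)}\Big).
\]
The same holds conditionally on any $\sF_0$-measurable variable.
\end{lemma}
\begin{proof}
The density process is $Z=e^{M-V/2}$, where $M$ is a $P'$-martingale with bracket $V$. For $r=1/(1-\alpha)$ we have $Z_\tau^r\le e^{rM_\tau-r^2V_\tau/2}e^{r(r-1)x/2}$ on $A$. The first factor has mean one. Apply H\"older's inequality.
\end{proof}

\section{The models}\label{sec:models}

\subsection{Definition}

Fix $T>0$, a dimension $q\in\N$ and a Polish space $\mathbb M$ of media variables. A particle is a point $x=(\theta,\omega)$ of $\sX=C([0,T],\R^q)\times\mathbb M$. The information available at time $t$ consists of $\omega$ and $(\theta(t'))_{t'\le t}$. The ingredients of the model are:
\begin{enumerate}
\item an arbitrary law $\lambda$ on $\R^q\times\mathbb M$, for the initial state and the medium;
\item a single-particle drift $\psi_t(x)\in\R^q$;
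\item a pairwise interaction $\phi_t(x,y,u)\in\R^q$, where $u\in[0,1]$ is an edge label;
\item a parameter $p=p(n)\in(0,1]$. We set $d=np$ and $\eps=1/d$.
\end{enumerate}
The {\em labelled graph} $\sG=\sG_n$ consists of independent variables $G_{ij}\sim{\rm Bernoulli}(p)$ and $u_{ij}\sim{\rm Uniform}[0,1]$ for $1\le i\le j\le n$, extended symmetrically.

\begin{definition}
The particles $X_i=(\theta_i,\omega_i)$, $i\in[n]$, form a weak solution of
\begin{equation}\label{eq:system}
d\theta_i(t)=\Big(\psi_t(X_i)+\frac1{np}\sum_{j=1}^nG_{ij}\,\phi_t(X_i,X_j,u_{ij})\Big)dt+d\widetilde B_i(t).
\end{equation}
Here the pairs $(\theta_i(0),\omega_i)\sim\lambda$, the Brownian motions $\widetilde B_i$ and $\sG$ are all independent. We set $L_n=\frac1n\sum_i\delta_{X_i}$. The {\em dense system}, with empirical measure $\overline L_n$, is obtained by taking $p=1$ and replacing $\phi$ with
\[
\overline\phi_t(x,y)=\int_0^1\phi_t(x,y,u)\,du.
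\]
\end{definition}

The dense system is itself an instance of (\ref{eq:system}), so all results about $L_n$ apply to $\overline L_n$.

\subsection{Technical assumptions}

The following assumption is in force throughout.

\begin{assumption}\label{ass}
The functions $\psi$ and $\phi$ are progressively measurable, with $u$ known at time $0$. Moreover $|\phi|\le K$, and $|\psi_t(\theta,\omega)|\le C_\omega(1+\sup_{t'\le t}|\theta(t')|)$ with $C_\omega<+\infty$ for each $\omega$.
\end{assumption}

Given the graph and the media, Girsanov's theorem yields existence and uniqueness in law for (\ref{eq:system}); see \cite[Section 5.3.B]{KS}. Unless stated otherwise, constants depend only on $K,T,q$. The value of $C$ may change between occurrences.

\subsection{An example: $W$-random graphs}

In \cite{OR}, the edge $ij$ is present with probability $p_0W(\omega_i,\omega_j)$, where $W\ge0$ is symmetric and $p_0\|W\|\le1$. It contributes a drift $\phi^0(\theta_i(t),\theta_j(t),\omega_i,\omega_j)/np_0$. This is (\ref{eq:system}) with $p=p_0\|W\|$ and
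\[
\phi_t((\theta,\omega),(\theta',\omega'),u)=\|W\|\,\Ind{u\|W\|\le W(\omega,\omega')}\,\phi^0(\theta(t),\theta'(t),\omega,\omega').
\]
Then $\overline\phi=W\phi^0$, so the dense systems agree too. Assumption \ref{ass} holds for all bounded measurable $W$ and $\phi^0$. Conditioning on $\sG$ leaves the media random. When $W$ is constant, it amounts to conditioning on the interaction graph.

\section{Main result: mean-field behavior at all scales}\label{sec:main}

\subsection{McKean-Vlasov diffusions}

For $\nu\in\sM_1(\sX)$, put $b_t^\nu(x)=\int\overline\phi_t(x,y)\,\nu(dy)$. Let $P^\nu$ be the law of one particle with initial law $\lambda$ and drift $\psi+b^\nu$. The rate function is
\[
I(\nu)=H(\nu\mid P^\nu).
\]
Let $\|\cdot\|_t$ be the total variation norm on events up to time $t$. As in \cite{La}, Girsanov's theorem and Pinsker's inequality give $\|P^\nu-P^{\nu'}\|_t^2\le K^2\int_0^t\|\nu-\nu'\|_{t'}^2\,dt'$. By Picard iteration there is a unique $Q$ with $Q=P^Q$. This is the {\em McKean-Vlasov diffusion}, and it is the only zero of $I$. Write
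\[
b=b^Q,\qquad \chi_t(x,y)=\overline\phi_t(x,y)-b_t(x),
\]
\[
B_t(x)=\theta(t)-\theta(0)-\int_0^t(\psi_{t'}+b_{t'})(x)\,dt'.
\]
Under $Q$, the process $B$ is a Brownian motion. Stochastic integrals without limits are over $[0,T]$. For bounded measurable $h$, define
\[
\sK h(y)=\int h(x)\Big(\int\chi_t(x,y)\cdot dB_t(x)\Big)Q(dx),\qquad \widehat h=\sum_{a\ge0}\sK^a(h-Q(h)).
\]
The series converges in $L^\infty(Q)$ by (\ref{eq:Kpower}) below. The limiting variance is
\[
\sigma^2(h)=Q(\widehat h^{\,2}).
\]
Since $h-Q(h)=\widehat h-\sK\widehat h$, it is positive for every real $h$ that is not $Q$-a.s. constant. Note that $I$, $Q$ and $\sigma^2$ are the same for the sparse and dense systems.

To define the bias, take independent $X,Y\sim Q$ and $u\sim{\rm Uniform}[0,1]$. Put $M=\int\phi_t(X,Y,u)\cdot dB_t(X)$, $M'=\int\phi_t(Y,X,u)\cdot dB_t(Y)$ and
\begin{equation}\label{eq:beta}
\beta(h)=\E\Big[\widehat h(X)\Big(\frac{M^2}{2}-\frac12\int_0^T|\phi_t(X,Y,u)|^2dt+MM'\Big)\Big].
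\end{equation}
The first two terms come from the variance of the field felt by a particle. The last comes from its influence on itself through a neighbor.

\subsection{Main theorem}

\begin{theorem}[Main theorem; proven in Subsection \ref{sub:proofmain}]\label{thm:main}
Suppose that Assumption \ref{ass} holds and $np\to+\infty$. Let $h:\sX\to[-1,1]$ be measurable and not $Q$-a.s. constant, and set $S_n=\sqrt n\,(L_n(h)-\E L_n(h))$.
\begin{enumerate}
\item {\em Large deviations.} $L_n$ satisfies the LDP in the $\tau$-topology with good rate function $I$. For almost every realization of $(\sG_n)_n$, so do the conditional laws of $L_n$ given $\sG_n$. In particular, $L_n\to Q$ weakly, almost surely.
\item {\em Moderate deviations.} If $1\ll a_n\ll\sqrt n$, then $S_n/a_n$ satisfies the LDP on $\R$ with speed $a_n^2$ and rate function $x^2/2\sigma^2(h)$.
\item {\em Gaussian fluctuations.} With $Z\sim N(0,\sigma^2(h))$ and $C_h$ depending also on $\sigma^2(h)$,
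\[
\sup_{x\in\R}|\PP(S_n\le x)-\PP(Z\le x)|\le C_h\Big(\frac1{\sqrt n}+\frac1{np}\Big).
\]
\item {\em Quenched fluctuations.} The law of $S_n$ given $\sG_n$ converges weakly to $N(0,\sigma^2(h))$ in probability. It converges almost surely if $np\ge n^\alpha$ for some $\alpha>0$.
\item {\em Bias.} $|\E L_n(h)-Q(h)-\beta(h)/np|\le C\,((np)^{-2}+n^{-1})$.
\end{enumerate}
\end{theorem}

Item 1 contains \cite[Theorem 1]{OR}. Joint CLTs for finitely many test functions follow by linearity. Items 3 and 5 immediately give the behavior around $Q$.

\begin{corollary}\label{cor:center}
If $\sqrt n/np\to a\in[0,+\infty)$, then $\sqrt n\,(L_n(h)-Q(h))$ converges in law to $N(a\beta(h),\sigma^2(h))$. If $1\ll np\ll\sqrt n$, then $np\,(L_n(h)-Q(h))\to\beta(h)$ in probability.
\end{corollary}

\begin{remark}[Optimality]\label{rem:optimal}\rm
Take (\ref{eq:kuramoto}) with $\omega_i=0$ and initial law uniform on $[0,2\pi]$. Then $b=0$. For $h=\cos(B_T/\sqrt T)$, averaging over $\theta(0)$ gives $\widehat h=h-Q(h)$. Let $U$ be the initial phase of $Y$ minus that of $X$. As $T\to0$, we have $M=K\sin(U)B_T(X)+O(T)$ and $M'=-K\sin(U)B_T(Y)+O(T)$ in $L^2$. Hence
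\[
\beta(h)=-\tfrac14K^2e^{-1/2}\,T+O(T^{3/2}),
\]
which is nonzero for small $T$. So the threshold $\sqrt n$ in Corollary \ref{cor:center} and the rate $1/np$ in Theorem \ref{thm:laplace} are sharp.

The condition $np\to+\infty$ is needed even for the law of large numbers. Take $q=1$, $\psi=0$, $\phi=1$, and let $np\to a<+\infty$ along a subsequence. The drift of particle $1$ then converges in law to ${\rm Poisson}(a)/a$, or to $0$ if $a=0$. Under $Q$ the drift is $1$.
\end{remark}

\subsection{Proof of the main theorem}\label{sub:proofmain}

Item 1 is proven in Section \ref{sec:ldp}. The other items rest on the next result, which is not asymptotic.

\begin{theorem}[Proven in Section \ref{sec:laplace}]\label{thm:laplace}
There are $\rho,d_0,C>0$, depending only on $K,T,q$, with the following property. If $d=np\ge d_0$, then $\E e^{nL_n(h)}\ne0$ for all measurable $h:\sX\to\mathbb C$ with $\|h\|\le\rho$. The continuous branch of $\Lambda_n(h)=\frac1n\log\E e^{nL_n(h)}$ with $\Lambda_n(0)=0$ satisfies
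\begin{equation}\label{eq:laplace}
|\Lambda_n(h)-\Lambda(h)|\le C\|h\|/d,
\end{equation}
where $\Lambda$ does not depend on $n$ or $p$, and depends on $\phi$ only through $\overline\phi$. Moreover, for real $h$ with $\|h\|\le1$ and complex $|z|\le\rho$,
\begin{align}
\Lambda(zh)&=zQ(h)+z^2\sigma^2(h)/2+O(|z|^3),\label{eq:taylor}\\
\E L_n(h)&=Q(h)+\beta(h)/d+O(d^{-2}+n^{-1}).\label{eq:mean}
\end{align}
\end{theorem}

In items 3 and 5 we may assume that $d$ is large, by increasing the constants. Item 5 is then (\ref{eq:mean}).

\medskip\noindent{\bf Step 1:} {\em items 2 and 3.} The function $z\mapsto\Lambda_n(zh)$ is holomorphic and uniformly bounded on $|z|<\rho$. By Cauchy's estimates, (\ref{eq:laplace}) and (\ref{eq:taylor}), for complex $|t|\le\rho\sqrt n/2$,
\begin{equation}\label{eq:mgf}
\log\E e^{tS_n}=\frac{\sigma^2(h)t^2}2+O\Big(\frac{|t|^2}d+\frac{|t|^3}{\sqrt n}\Big).
\end{equation}
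Thus $a_n^{-2}\log\E e^{ta_nS_n}\to\sigma^2(h)t^2/2$ for all real $t$, and item 2 follows from the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ}. For large $d$, some $c_h>0$ and real $|t|\le c_h\sqrt n$, (\ref{eq:mgf}) also gives
\[
|\E e^{\ii tS_n}-e^{-\sigma^2(h)t^2/2}|\le C\Big(\frac{t^2}d+\frac{|t|^3}{\sqrt n}\Big)e^{-\sigma^2(h)t^2/4}.
\]
Esseen's smoothing inequality \cite[Section XVI.3]{Fe} yields item 3.

\medskip\noindent{\bf Step 2:} {\em item 4.} Fix $t\in\R$ and $k\in\N$; constants in this step may depend on both. Let $\Phi=\E[e^{\ii t\sqrt nL_n(h)}\mid\sG]$. We claim that
\begin{equation}\label{eq:replica}
\E|\Phi-\E\Phi|^{2k}\le Cd^{-k}.
\end{equation}
Take $2k$ copies of the system that are independent given $\sG$, with empirical measures $L_n^a$. Together they form an instance of (\ref{eq:system}) in dimension $2kq$. In its dense version the copies are independent. So Theorem \ref{thm:laplace} shows that, on a fixed polydisc around $0$,
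\[
F(z):=\log\E\exp\Big(n\sum_az_aL_n^a(h)\Big)=n\sum_a\Lambda(z_ah)+O(n/d),
\]
with all terms holomorphic. For $S\subset[2k]$, let $z^S_a=(-1)^a\,\ii t\,\Ind{a\in S}/\sqrt n$ and $c(S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}F(z^{S'})$. If $|S|\ge2$, this mixed difference annihilates $\sum_a\Lambda(z_ah)$. Cauchy's estimates and $d\le n$ then give
\[
|c(S)|\le C(n/d)\,n^{-|S|/2}\le Cd^{-|S|/2}.
\]
Let $\Phi_a=\Phi$ for even $a$ and $\Phi_a=\overline\Phi$ for odd $a$. By M\"obius inversion,
\[
\E\prod_{a\in S}\frac{\Phi_a}{\E\Phi_a}=\prod_{S'\subset S,\,|S'|\ge2}e^{c(S')}.
\]
By inclusion-exclusion, $\E\prod_{a\le2k}(\Phi_a/\E\Phi_a-1)$ is the sum of $\prod_{S'\in\mathcal S}(e^{c(S')}-1)$ over all families $\mathcal S$ of sets of size at least two that cover $[2k]$. Each term is $O(d^{-k})$. Since $|\E\Phi|\le1$, this proves (\ref{eq:replica}).

Suppose $\sum_nd^{-k}<+\infty$ for some $k$. By (\ref{eq:replica}), item 3, Borel-Cantelli and Fubini, almost surely $\E[e^{\ii tS_n}\mid\sG]\to e^{-\sigma^2(h)t^2/2}$ for Lebesgue-almost every $t$. This implies weak convergence. In general, every subsequence has a further subsequence along which $\sum1/d<+\infty$, which gives convergence in probability.\quad$\Box$

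\section{The complex Laplace transform}\label{sec:laplace}

Subsection \ref{sub:steps} proves (\ref{eq:laplace}) from several lemmas. The estimates on diagrams are proven in Subsections \ref{sub:single} and \ref{sub:sum}. Formulas (\ref{eq:taylor}) and (\ref{eq:mean}) are derived in Subsection \ref{sub:derivatives}. We always assume $d\ge64$, and we often use $1/n\le\eps$.

\subsection{Proof of the estimate: main steps}\label{sub:steps}

\subsubsection{An interpolation}

Under the reference measure $\bP$, let $X_1,\dots,X_n,X_1',\dots,X_n'$ be i.i.d. with law $Q$ and independent of $\sG$. The graph is known at time $0$. Put $B_i=B(X_i)$ and
\[
\eta_{ij}(t)=\eps G_{ij}\phi_t(X_i,X_j,u_{ij})-\frac{b_t(X_i)}n,\qquad\eta_i=\sum_{j=1}^n\eta_{ij},\qquad\zeta_{ij}=\eps G_{ij}+\frac1n.
\]
Then $|\eta_{ij}|\le K\zeta_{ij}$, $\zeta_{ij}\le2\eps$ and $\bE\zeta_{ij}=2/n$. Integrating $\eta_{ij}$ over $(G_{ij},u_{ij})$ gives $\chi(X_i,X_j)/n$.

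For a bounded progressive process $a$ in $\mathbb C^q$, let
\[
\sE_i(a)=\exp\Big(\int a\cdot dB_i-\frac12\int_0^Ta\cdot a\,dt\Big),
\]
where the dot product is bilinear. For $U\subset[n]$,
\begin{gather}
\bE\Big[\prod_{i\in U}\sE_i(a_i)\;\Big|\;\text{all variables except }(X_i)_{i\in U}\Big]=1,\label{eq:mart}\\
|\sE_i(a)|=\sE_i(\Re a)\exp\Big(\frac12\int_0^T|\Im a|^2dt\Big).\label{eq:modulus}
\end{gather}
Indeed, $(B_i)_{i\in U}$ remains a Brownian motion when all the other variables are revealed at time $0$.

Let $D_i=\sum_jG_{ij}$, and let $\sH=\{i:D_i>d^{3/2}\}$ be the set of {\em heavy} vertices. For real $s$, define a probability measure by
\[
\frac{d\bP_s}{d\bP}=\prod_{i\notin\sH}\sE_i(s\eta_i)\prod_{i\in\sH}\sE_i(\eta_i).
\]
Under $\bP_1$, the $X_i$ solve (\ref{eq:system}). Set $Y_i=X_i$ for $i\notin\sH$, $Y_i=X_i'$ for $i\in\sH$, and $\widetilde L_n=\frac1n\sum_i\delta_{Y_i}$. By (\ref{eq:mart}), under $\bP_0$ the $Y_i$ are i.i.d. with law $Q$ and independent of $\sG$. Finally, let
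\[
R_t=\sum_{i\notin\sH}\big|\eta_i(t)-(b_t^{\widetilde L_n}-b_t)(Y_i)\big|^2,\qquad V_t=\sum_{i\notin\sH}\int_0^t|\eta_i(t')|^2dt'.
\]

\begin{lemma}[Proof in Subsection \ref{sub:fields}]\label{lem:fields}
For each $\kappa>0$ there are $C_\kappa,d_\kappa$ such that $\bE_0e^{\kappa(R_t+|\sH|)}\le e^{C_\kappa n/d}$ for all $t\le T$ and $d\ge d_\kappa$.
\end{lemma}

\begin{lemma}[Proof in Subsection \ref{sub:energy}]\label{lem:energy}
There is $\kappa_0>0$ such that $\bE_se^{\kappa_0V_T}\le e^{Cn/d}$ for all $s\in[-2,2]$ and all large $d$.
\end{lemma}

Given $h$ with $\|h\|$ small, let $f=e^h/Q(e^h)-1$. Then $Q(f)=0$ and $\|f\|\le C\|h\|$. Define the entire function
\[
\Xi(s)=\bE\Big[\prod_{i=1}^n(1+f(X_i))\prod_{i\notin\sH}\sE_i(s\eta_i)\prod_{i\in\sH}\sE_i(\eta_i)\Big].
\]
We have $\E e^{nL_n(h)}=Q(e^h)^n\,\Xi(1)$. By (\ref{eq:modulus}) and Lemma \ref{lem:energy},
\begin{equation}\label{eq:apriori}
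|\Xi(s)|\le e^{Cn(\|f\|+\eps)}\quad\text{on }\Omega:=\{|\Re s|<3/2,\ |\Im s|<1\wedge\sqrt{\kappa_0}\}.
\end{equation}

\subsubsection{Diagrams}

For $S\subset[n]$, let $s_i(S)=s$ if $\sum_{j\in S}G_{ij}\le d^{3/2}$, and $s_i(S)=1$ otherwise. Put
\begin{equation}\label{eq:mobius}
F_i(S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,\sE_i\Big(s_i(S')\sum_{j\in S'}\eta_{ij}\Big).
\end{equation}
The exponential attached to $i$ in $\Xi(s)$ equals $\sum_{S\subset[n]}F_i(S)$. Also, $F_i(\emptyset)=1$, and $F_i(S)$ depends only on $X_i$ and $(X_j,G_{ij},u_{ij})_{j\in S}$. If $|S|\le d^{3/2}$, then
\begin{equation}\label{eq:differences}
F_i(S)=\Big(\prod_{j\in S}\Delta_j\Big)\,\sE_i\Big(s\sum_{j\in S}z_j\eta_{ij}\Big),\qquad\Delta_jg=g|_{z_j=1}-g|_{z_j=0}.
\end{equation}
We split $\Delta_j=\partial_j+\Delta_j'$, where $\partial_j$ is the derivative at $z_j=0$.

\begin{definition}
A {\em diagram} $\Gamma$ on $[v]$, $v\le n$, consists of the following data.
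\begin{enumerate}
\item Sets $S_i\subset[v]$, of sizes $m_i$, for $i\in[v]$. We draw an {\em arrow} $i\to j$ when $j\in S_i$, loops included. There must be at least one arrow, and the underlying undirected graph must be connected. A vertex is {\em big} if $m_i>d^{3/2}$.
\item A type, {\em linear} or {\em nonlinear}, for each arrow whose tail is not big.
\item A set of {\em marked} vertices.
\end{enumerate}
If $i$ is big, let $F_i^\Gamma=F_i(S_i)$. Otherwise, define $F_i^\Gamma$ by (\ref{eq:differences}) with $S=S_i$, replacing $\Delta_j$ by $\partial_j$ for linear arrows and by $\Delta_j'$ for nonlinear ones. The {\em weight} of $\Gamma$ is
\[
w(\Gamma)=\bE\Big[\prod_{i\ {\rm marked}}f(X_i)\prod_{i\in[v]}F_i^\Gamma\Big].
\]
\end{definition}

An {\em edge} of $\Gamma$ is an unordered pair, possibly a loop, that carries one or two arrows. It is {\em plain} if it carries exactly one arrow and that arrow is linear. Otherwise it is {\em defective}. We write $k$ for the number of edges, $\delta$ for the number of defective edges and $\mu$ for the number of marks. The number of independent cycles is $r=k-v+1\ge0$.

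Expand the product in $\Xi(s)$. The expectation of each term factorizes over connected components, and an isolated vertex without a loop contributes $Q(1+f)=1$. By exchangeability and the exponential formula for set partitions,
\begin{equation}\label{eq:expformula}
\Xi(s)=Z_n(A_s),\qquad A_s(x):=x+\sum_{v=1}^n\frac{n^{v-1}x^v}{v!}\sum_{\Gamma\text{ on }[v]}w(\Gamma),
\end{equation}
where $Z_n(A)$ is $n!/n^n$ times the coefficient of $x^n$ in $e^{nA(x)}$.

\begin{lemma}[Proof in Subsection \ref{sub:single}]\label{lem:vanish}
The weight $w(\Gamma)$ is zero in each of these cases:
\begin{enumerate}
\item[(a)] some nonempty set $U$ of unmarked vertices receives no arrow from outside $U$;
\item[(b)] some unmarked vertex has no outgoing arrow and exactly one incoming arrow, which is linear.
\end{enumerate}
\end{lemma}

The {\em mass} of a family of diagrams is the sum of $4^vn^{v-1}|w(\Gamma)|/v!$ over its members.

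\begin{lemma}[Proof in Subsection \ref{sub:sum}]\label{lem:sum}
There are $c,s_0\in(0,1)$ such that the following holds when $\|f\|\le c$ and $d$ is large. Call a diagram {\em small} if $v\le cn$.
\begin{enumerate}
\item For $|s|\le2$, the small diagrams have mass at most $C\|f\|$. Among them, those with $r\ge1$ have mass at most $C\|f\|/n$, and those with $\delta\ge j$ have mass at most $C\|f\|\eps^j$, for $j=1,2$.
\item For $|s|\le s_0$, the family of all diagrams has mass at most $C$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Proof in Appendix \ref{app:saddle}]\label{lem:saddle}
There is an absolute constant $\varrho_0>0$ with the following property. To each $A$ holomorphic on $|x|<2$, with $\varrho:=\sup|A(x)-x|\le\varrho_0$, one can assign a number $\Psi(A)$ such that
\[
|Z_n(A)e^{-n\Psi(A)}-1|\le1/4\quad\text{for all }n.
\]
The map $\Psi$ preserves holomorphic dependence on parameters. It satisfies $|\Psi(A_1)-\Psi(A_2)|\le\sup|A_1-A_2|$ and $\Psi(A)=A(1)-1+O(\varrho^2)$.
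\end{lemma}

\subsubsection{Removing the large diagrams}

Let $\widetilde A_s$ be defined like $A_s$, using only small diagrams. By Lemma \ref{lem:sum}, $|\widetilde A_s(x)-x|\le C\|f\|$ for $|x|,|s|\le2$. Consider the entire function
\[
\Upsilon(s)=\Xi(s)-Z_n(\widetilde A_s).
\]
Cauchy's formula on $|x|=1$, the bound $n!\le3\sqrt n(n/e)^n$ and (\ref{eq:apriori}) give
\[
|\Upsilon(s)|\le C\sqrt n\,e^{Cn(\|f\|+\eps)}\qquad(s\in\Omega).
\]
Decrease $s_0$ so that the disc $|s|\le s_0$ lies in $\Omega$. On this disc, item 2 of Lemma \ref{lem:sum} gives $|A_s-\widetilde A_s|\le C4^{-cn}$ for $|x|=1$. So (\ref{eq:expformula}) and Cauchy's formula give
\[
|\Upsilon(s)|\le Cn^{3/2}4^{-cn}e^{Cn\|f\|}\qquad(|s|\le s_0).
\]
By the two-constants theorem,
\[
|\Upsilon(1)|\le Cn^{3/2}4^{-\vartheta cn}e^{Cn(\|f\|+\eps)}.
\]
The constants $C,c,\vartheta$ do not depend on $f$ or $d$. Also $|\Psi(\widetilde A_1)|\le C\|f\|$ and $n\ge d$. We can therefore choose $\rho$ small and $d_0$ large so that $|\Upsilon(1)e^{-n\Psi(\widetilde A_1)}|\le1/4$ whenever $\|h\|\le\rho$ and $d\ge d_0$. With Lemma \ref{lem:saddle}, this gives
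\[
|\Xi(1)e^{-n\Psi(\widetilde A_1)}-1|\le1/2.
\]
Hence the Laplace transform does not vanish, and
\begin{equation}\label{eq:LambdaPsi}
\Lambda_n(h)=\Log Q(e^h)+\Psi(\widetilde A_1)+O(\|h\|/n).
\end{equation}
The factor $\|h\|$ in the error comes from Schwarz's lemma on the complex line through $h$.

\subsubsection{The limit}

Set $s=1$. A diagram with $r=\delta=0$ is an oriented tree with marks, all of whose arrows are linear. Integrating over the edge variables replaces each $\eta_{ij}$ by $\chi(X_i,X_j)/n$; see (\ref{eq:linear}). So $n^{v-1}w(\Gamma)$ does not depend on $n$ or $p$, and depends on $\phi$ only through $\overline\phi$.

Let $A_\infty(x)$ be $x$ plus the sum of $x^vn^{v-1}w(\Gamma)/v!$ over all oriented marked trees on $[v]$, for all $v\ge2$. Every such tree with $v\le cd$ is a small diagram without big vertices. Letting $d\to+\infty$ in Lemma \ref{lem:sum} shows that all these trees together have mass at most $C\|f\|$. The same lemma then gives
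\[
\sup_{|x|\le2}|\widetilde A_1(x)-A_\infty(x)|\le C\|f\|\,(\eps+n^{-1}+2^{-cd})\le C\|h\|/d.
\]
Define
\begin{equation}\label{eq:defLambda}
\Lambda(h)=\Log Q(e^h)+\Psi(A_\infty).
\end{equation}
Now (\ref{eq:laplace}) follows from (\ref{eq:LambdaPsi}) and the Lipschitz property of $\Psi$.

\subsection{The weight of a single diagram}\label{sub:single}

\subsubsection{Cancellations}

We prove Lemma \ref{lem:vanish}. By (\ref{eq:mobius}) and Cauchy's formula, each $F_i^\Gamma$ is an integral of exponentials $\sE_i(a)$ against a complex measure that depends only on $\sG$. If $m_i\ge1$, this measure integrates constants to zero.

In case (a), the variables $(X_i)_{i\in U}$ appear only in $\prod_{i\in U}F_i^\Gamma$. Since $\Gamma$ is connected and has an arrow, some $i\in U$ has $m_i\ge1$. So (\ref{eq:mart}) gives $w(\Gamma)=0$.

If $i\to j$ is a linear arrow, then $F_i^\Gamma$ is obtained by applying the operators in the other variables $z_l$ to
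\begin{equation}\label{eq:linear}
s\,\sE_i(a)\Big(\int\eta_{ij}\cdot dB_i-\int_0^Ta\cdot\eta_{ij}\,dt\Big),\qquad a=s\sum_{l\in S_i\setminus\{j\}}z_l\eta_{il}.
\end{equation}
This is linear in $\eta_{ij}$. In case (b), with $j$ the vertex in question, the variables $X_j,G_{ij},u_{ij}$ appear only in $\eta_{ij}$. Integrating over them gives zero, because $\int\chi_t(x,y)\,Q(dy)=0$.\quad$\Box$

\subsubsection{Chains}

Define progressive kernels by $\chi^{(0)}=\chi$ and
\[
\chi_t^{(\ell+1)}(x,y)=\int\chi_t(x,x')\Big(\int_0^t\chi_{t'}^{(\ell)}(x',y)\cdot dB_{t'}(x')\Big)Q(dx').
\]
The Cauchy-Schwarz inequality and It\^o's isometry give, by induction,
\begin{equation}\label{eq:chibound}
|\chi_t^{(\ell)}|\le(2K)^{\ell+1}\sqrt{t^\ell/\ell!}.
\end{equation}
Let $j\notin\{i,l\}$, where $i=l$ is allowed. Write $\bE^j$ for integration over $X_j$, and let $J_t=\int_0^t\chi^{(\ell)}(X_j,X_l)\cdot dB_j$. Then
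\begin{equation}\label{eq:fubini}
\begin{split}
\bE^j\big[J_T\,\chi_t(X_i,X_j)\big]&=\chi_t^{(\ell+1)}(X_i,X_l),\\
\bE^j\Big[J_T\int\chi(X_i,X_j)\cdot dB_i\Big]&=\int\chi^{(\ell+1)}(X_i,X_l)\cdot dB_i.
\end{split}
\end{equation}
The first identity holds because $J$ is a martingale given the other particles. For the second, apply It\^o's product rule. There is no bracket term, since $i\ne j$. The $dB_j$ integral has zero $\bE^j$-mean. The remaining term is $\int J_t\,\chi_t(X_i,X_j)\cdot dB_i$, to which the stochastic Fubini theorem applies.

By (\ref{eq:fubini}) and induction, $\sK^{a+1}$ is given by the same formula as $\sK$, with $\chi^{(a)}$ in place of $\chi$. Hence
\begin{equation}\label{eq:Kpower}
\|\sK^ah\|_{L^\infty(Q)}\le(2K)^a\sqrt{T^a/a!}\;\|h\|.
\end{equation}

A {\em transit} vertex is an unmarked vertex with exactly one incoming and one outgoing arrow, both on plain edges that are not loops. A {\em chain} of length $\ell\ge1$ is a path $i_0\to i_1\to\dots\to i_{\ell+1}$ in which $i_1,\dots,i_\ell$ are transit vertices and the two endpoints, which may coincide, are not. If $\Gamma$ has a mark, connectedness implies that each transit vertex lies on exactly one chain.

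\subsubsection{The estimate}

\begin{proposition}\label{prop:single}
Let $|s|\le2$, $\mu\ge1$ and $\delta^*=\max\{\delta/2,\,\delta\wedge2\}$. Then
\[
|w(\Gamma)|\le C^k\,\|f\|^\mu\,|s|^{k-\delta}\,\eps^{\delta^*}\prod_{{\rm edges}\ \{i,j\}}\frac{m_i+m_j}n\prod_{\rm chains}\frac1{\sqrt{\ell!}}.
\]
\end{proposition}
\begin{proof}
By continuity we may assume $s\ne0$.

\smallskip\noindent{\em Contracting the chains.} The edge variables and interior particles of a chain appear only in the factors of $i_0,\dots,i_\ell$. Integrate out the edge variables, and then $X_{i_\ell},\dots,X_{i_1}$ in this order, using (\ref{eq:linear}) and (\ref{eq:fubini}). The interior vertices disappear. In the factor of $i_0$, the integrand $\eta_{i_0i_1}$ is replaced by $s^\ell n^{-\ell-1}\chi^{(\ell)}(X_{i_0},X_{i_{\ell+1}})$.

Do this for every chain. The integrand of a remaining arrow $i\to j$ is bounded by $\alpha_{ij}=|s|^\ell(2K/n)^{\ell+1}\sqrt{T^\ell/\ell!}$ if the arrow starts a chain, and by $\alpha_{ij}=K\zeta_{ij}$ otherwise.

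\smallskip\noindent{\em One vertex.} Fix $\sG$ and a remaining vertex $i$ with $m=m_i\ge1$. We will write its factor as
\begin{equation}\label{eq:mixture}
\int\sE_i(a)\,\fm_i(da),\qquad\text{with }|\Im a|\le C\sqrt m\text{ on the support of }\fm_i,
\end{equation}
and bound the total variation $|\fm_i|$. For an entire function $g$ of one variable,
\[
\partial g=g'(0),\qquad\Delta g=\int_0^1g'(t)\,dt,\qquad\Delta'g=\int_0^1(1-t)g''(t)\,dt.
\]
Use Cauchy's formula on circles of radius $\varrho$. It represents these functionals by complex measures on $|z|\le\varrho$, $|z|\le1+\varrho$ and $|z|\le1+\varrho$. Their total variations are at most $\varrho^{-1}$, $\varrho^{-1}$ and $\varrho^{-2}$, respectively.

If $i$ is not big, use the radius $(|s|\alpha_{ij}\sqrt m)^{-1}$ for $z_j$. Nonlinear arrows have $\alpha_{ij}\le2K\eps$, and $\eps\sqrt m\le1$. Therefore $|a|\le\sqrt m+4K\eps m\le C\sqrt m$, and
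\[
|\fm_i|\le\prod_{j\ {\rm linear}}(|s|\alpha_{ij}\sqrt m)\prod_{j\ {\rm nonlinear}}(|s|\alpha_{ij}\sqrt m)^2.
\]

If $i$ is big, no chain starts at $i$. Split $S_i=S^0\cup S^1$ according to the value of $G_{ij}$. Then
\[
F_i(S_i)=\sum_{S'\subset S^1}\pm\Big(\prod_{j\in S^0}\Delta_j\Big)\,\sE_i\Big(s_i(S')\sum_{j\in S'}\eta_{ij}+s_i(S')\sum_{j\in S^0}z_j\eta_{ij}\Big).
\]
Use the radius $n/\sqrt m$. Since $|\eta_{ij}|\le K/n$ on $S^0$, the second term inside $\sE_i$ has modulus at most $2K(1+\sqrt m)$. The first is real if $|S'|>d^{3/2}$. Otherwise $|S'|\le\sqrt{d^{3/2}m}$, and its modulus is at most $4K\eps|S'|\le4K\sqrt m$. So (\ref{eq:mixture}) holds, with
\[
|\fm_i|\le\prod_{j\in S_i}(2G_{ij}+\sqrt m/n).
\]

\smallskip\noindent{\em Averaging over the graph.} We have $\sum_im_i\le2k$. By (\ref{eq:mixture}), (\ref{eq:modulus}) and (\ref{eq:mart}),
\[
|w(\Gamma)|\le C^k\|f\|^\mu\,\bE\prod_i|\fm_i|.
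\]
A chain contributes the deterministic factor $|s|\alpha_{i_0i_1}\sqrt{m_{i_0}}\le(C|s|/n)^{\ell+1}m_{i_0}/\sqrt{\ell!}$. This is within the claimed bound for its $\ell+1$ edges. Up to a constant, any other arrow $i\to j$ contributes
\[
y_{ij}=|s|\zeta_{ij}\sqrt{m_i},\qquad y_{ij}=\zeta_{ij}^2m_i\qquad\text{or}\qquad y_{ij}=G_{ij}+\sqrt{m_i}/n,
\]
according to whether it is linear, is nonlinear, or has a big tail. Always $y_{ij}\le4$, and in the first two cases $y_{ij}\le2\zeta_{ij}\sqrt{m_i}$. The expectation factorizes over edges, and there are three cases.
\begin{itemize}
\item A plain edge gives at most $2|s|(m_i+m_j)/n$.
\item A defective edge that carries no arrow with a big tail gives at most $4(m_i+m_j)\bE\zeta_{ij}^2\le16\eps(m_i+m_j)/n$.
\item An edge that carries an arrow with big tail $i$ gives at most $4(d+\sqrt{m_i})/n\le8\eps^{1/2}m_i/n$.
\end{itemize}
Without big vertices we collect $\eps^\delta\le\eps^{\delta^*}$. With a big vertex we have $\delta>d^{3/2}>4$, and we collect at most $\eps^{\delta/2}=\eps^{\delta^*}$.
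\end{proof}

\subsection{Summing over diagrams}\label{sub:sum}

We now prove Lemma \ref{lem:sum}. We consider only diagrams of nonzero weight. By Lemma \ref{lem:vanish}(a), these have $\mu\ge1$, and all their vertices of in-degree zero are marked.

\subsubsection{Most vertices lie on chains}

Let $N=\mu+\delta+r$, and let $k'$ be the number of arrows. Since $k'\le k+\delta$, we have $k'-v\le r+\delta$. The in-degrees sum to $k'$, and at most $\mu$ of them vanish. So at most $k'-v+\mu\le N$ vertices have in-degree two or more.

Call a vertex {\em exceptional} if it is marked, has in-degree at least two, or belongs to a loop or a defective edge. There are at most $\mu+N+r+2\delta\le3N$ of these. Any other vertex has in-degree one and, by Lemma \ref{lem:vanish}(b), out-degree at least one. It is a transit vertex unless its out-degree is at least two. The out-degrees also sum to $k'$, so at most $k'-v+3N\le4N$ vertices have out-degree at least two.

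Thus at most $7N$ vertices are not transit vertices, and at most $k'-v+7N\le8N$ arrows leave them. Consequently there are at most $8N$ chains, and their total length is at least $k-8N$. For $\gamma\in(0,1)$ we have $(\ell!)^{-1/2}\le\gamma^\ell e^{1/(2\gamma^2)}$. Therefore
\begin{equation}\label{eq:chaingain}
\prod_{\rm chains}\frac1{\sqrt{\ell!}}\le\gamma^kC_\gamma^{\mu+\delta+r},\qquad C_\gamma:=\big(\gamma^{-1}e^{1/(2\gamma^2)}\big)^8.
\end{equation}

\subsubsection{Counting}

Fix $v$ and $k$, so that $v\le k+1\le2k$. There are at most $2^{2k+v}$ sequences $(m_i)_{i\le v}$ with sum at most $2k$. For each of them $\sum_{i\le j}(m_i+m_j)\le4vk$. So the sum of $\prod(m_i+m_j)$ over all sets of $k$ edges is at most $(4vk)^k/k!\le(4ev)^k$. Given the edges, there are at most $8^k2^v$ choices of arrows, types and marks. Using $v!\ge(v/e)^v$, we obtain
\begin{equation}\label{eq:count}
\frac{4^vn^{v-1}}{v!}\sum_{\substack{\Gamma\text{ on }[v]\\ k\text{ edges}}}\ \prod_{{\rm edges}\ \{i,j\}}\frac{m_i+m_j}n\le C^k\Big(\frac vn\Big)^r.
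\end{equation}

Combine Proposition \ref{prop:single}, (\ref{eq:chaingain}) and (\ref{eq:count}). For $|s|\le2$, a family of diagrams with given $v,k$ has mass at most
\[
(C_1\gamma)^k\Big(\frac{C_\gamma v}n\Big)^r\max\big\{(C_\gamma\|f\|)^\mu\,C_\gamma^\delta\eps^{\delta^*}\big\}.
\]
The maximum is over the family, and $C_1\ge1$ does not depend on $\gamma$. Fix $\gamma=1/(4C_1)$ and $c=1/C_\gamma$, and assume $\|f\|\le c$ and $\eps\le c^2$. Then
\[
(C_\gamma\|f\|)^\mu\le C_\gamma\|f\|,\qquad C_\gamma^\delta\eps^{\delta^*}\le C_\gamma^4\eps^{\delta\wedge2}.
\]
For small diagrams, $(C_\gamma v/n)^r$ is at most $1$, and it is at most $2kC_\gamma/n$ if $r\ge1$. Summing over $v\le2k$ and $k\ge1$ proves item 1.

For item 2 we discard the chain factors. If $|s|\le s_0$ and $\eps\le s_0^2$, then $|s|^{k-\delta}\eps^{\delta^*}\le s_0^k$. Since $v\le n$, the diagrams with given $v,k$ have mass at most $(Cs_0)^k$. This is summable for small $s_0$.\quad$\Box$

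\subsection{The variance and the mean}\label{sub:derivatives}

Let $s=1$, let $h$ be real with $\|h\|\le1$, and put $h_0=h-Q(h)$. For the test function $zh$ we have $f=zh_0+O(|z|^2)$. Weights are homogeneous of degree $\mu$ in $f$. So, by Lemma \ref{lem:sum}, the terms of $\widetilde A_1$ or $A_\infty$ with at least $j$ marks sum to $O(|z|^j)$.

We use the following rule repeatedly. Suppose vertex $i$ carries a function $g(X_i)$, has no incoming arrow, and has a single outgoing arrow $i\to j$, which is linear. Integrating over $X_i$ and the edge variables leaves $\sK g(X_j)/n$.

\subsubsection{Proof of (\ref{eq:taylor})}

By Lemma \ref{lem:vanish}, every leaf of a tree that contributes to $A_\infty$ is marked. So there are at least two marks. A tree with exactly two marks is a path with marked endpoints and no interior vertex of in-degree zero. Its arrows run from both ends to a single sink, say $a$ from one end and $a'$ from the other, with $a+a'=v-1\ge1$. Summing over $(a,a')$ and the $v!$ labellings counts each such tree twice. Hence
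\[
A_\infty(1)-1=\frac{z^2}2\sum_{a+a'\ge1}Q(\sK^ah_0\;\sK^{a'}h_0)+O(|z|^3).
\]
By Lemma \ref{lem:saddle}, $\Psi(A_\infty)$ differs from this by $O(|z|^4)$. The term $\Log Q(e^{zh})$ in (\ref{eq:defLambda}) supplies $zQ(h)$ and the missing term $a=a'=0$. This proves (\ref{eq:taylor}).

\subsubsection{Proof of (\ref{eq:mean})}

Differentiate (\ref{eq:LambdaPsi}) at $z=0$ and use Lemma \ref{lem:saddle}. Up to $O(1/n)$, the difference $\E L_n(h)-Q(h)$ is the sum of $n^{v-1}w(\Gamma)/v!$ over small diagrams with one mark, computed with $f=h_0$. By Lemma \ref{lem:sum}, those with $r\ge1$ or $\delta\ge2$ contribute $O(n^{-1}+\eps^2)$. Those with $r=\delta=0$ vanish, as we just saw.

There remain the trees with one mark and one defective edge. They have no big vertex, and any leaf that is not on the defective edge must be marked. Removing that edge therefore leaves a single unmarked vertex $j$ and a path, with $a\ge0$ edges, from the mark to the other endpoint $i$. By Lemma \ref{lem:vanish}(a), all arrows of the path point away from the mark, and $i\to j$ is present. The defective edge carries either this arrow alone, of nonlinear type, or both arrows, of any types.

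Each of these shapes has $v!$ labellings, where $v=a+2$. Their total contribution is $n\,\bE[\sK^ah_0(X_1)\,\Theta]$, with
\[
\Theta=\sE_1(\eta_{12})-1-\int\eta_{12}\cdot dB_1+(\sE_1(\eta_{12})-1)(\sE_2(\eta_{21})-1).
\]
Expand the exponentials into iterated integrals. Given $G_{12}=0$, we have $\Theta=O(n^{-2})$ in $L^1$. The event $G_{12}=1$ has probability $d/n$. Given this event, $\Theta=\eps^2\Theta_0+O(\eps^3+\eps/n)$ in $L^1$, where $\Theta_0$ is the factor multiplying $\widehat h(X)$ in (\ref{eq:beta}), evaluated at $(X_1,X_2,u_{12})$. Thus
\[
n\,\bE[\sK^ah_0(X_1)\,\Theta]=\eps\,\bE[\sK^ah_0(X_1)\,\Theta_0]+O\big(\|\sK^ah_0\|_{L^\infty(Q)}(\eps^2+n^{-1})\big).
\]
Sum over $a\le cn-2$. By (\ref{eq:Kpower}), the errors are summable and the omitted tail is $O(1/n)$. This gives (\ref{eq:mean}) and completes the proof of Theorem \ref{thm:laplace}.\quad$\Box$

\section{Large deviations}\label{sec:ldp}

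We prove item 1 of Theorem \ref{thm:main}, in the notation of Subsection \ref{sub:steps}. The plan is to compare the system, when its empirical measure is near $\nu$, with independent particles of law $P^\nu$.

\subsection{Preliminaries}

Let $R=\int_0^TR_t\,dt$. By Lemma \ref{lem:fields} and Jensen's inequality,
\begin{equation}\label{eq:Rsmall}
\frac1n\log\bE_0e^{\kappa(R+|\sH|)}\to0\quad\text{for all }\kappa\in\N.
\end{equation}
By Markov's inequality and Borel-Cantelli, almost surely the conditional expectation given $\sG_n$ is eventually at most $n^2$ times the unconditional one. So (\ref{eq:Rsmall}) also holds conditionally, for almost every $(\sG_n)_n$. We use no other property of the graph. The argument below therefore proves the annealed and quenched statements at once.

For $\nu\in\sM_1(\sX)$, obtain $\bP_\nu$ from $\bP_0$ by adding the drift $(b^\nu-b)(Y_i)$ to each $Y_i$. Under $\bP_\nu$, given $\sG$, the $Y_i$ are i.i.d. with law $P^\nu$. For a sequence of events, write $\ell_*(A_n)=\limsup\frac1n\log\bP_*(A_n)$. We claim that
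\begin{equation}\label{eq:transfer}
\max\{\ell_1(A_n),\ell_\nu(A_n)\}\le\tfrac12\ell_0(A_n)+C.
\end{equation}
The energy between $\bP_0$ and $\bP_\nu$ is at most $4K^2Tn$, so Lemma \ref{lem:girsanov} with $\alpha=1/2$ bounds $\ell_\nu$. The energy between $\bP_0$ and $\bP_1$ is $V_T\le2R+8K^2Tn$. For $x=(8K^2T+2)n$, (\ref{eq:Rsmall}) gives $\ell_0(V_T\ge x)=-\infty$. Lemma \ref{lem:girsanov}, applied at the time $V$ reaches $x$, gives $\ell_1(V_T\ge x)=-\infty$. Applying it again to $A_n\cap\{V_T\le x\}$ proves (\ref{eq:transfer}).

In particular, for each $\varrho>0$, the event $\{R+|\sH|\ge\varrho n\}$ is superexponentially unlikely under $\bP_0$, $\bP_1$ and $\bP_\nu$.

\subsection{A local comparison}

Let $V^\nu$ be the energy between $\bP_1$ and $\bP_\nu$ at time $T$.

\begin{proposition}\label{prop:local}
For $\nu\ll Q$ and $\varrho,L>0$, there is a basic neighborhood $O$ of $\nu$ such that $\ell_*(\widetilde L_n\in O,\,V^\nu>\varrho n)<-L$ for $*\in\{1,\nu\}$.
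\end{proposition}
\begin{proof}
We have $V^\nu\le2R+4K^2T|\sH|+4KnU$, where
\[
U=\frac1n\sum_i\int_0^T|(b_t^{\widetilde L_n}-b_t^\nu)(Y_i)|\,dt.
\]
By (\ref{eq:Rsmall}) and (\ref{eq:transfer}), it suffices to find, for arbitrary $\varrho$ and $L$, an $O$ with $\ell_0(\widetilde L_n\in O,\,U>3\varrho)<-L$.

Take increasing finite partitions $\Pi_m$ that generate the Borel sets of $\sX$. Let $\phi_t^m(x,\cdot)$ be the conditional expectation of $\overline\phi_t(x,\cdot)$ given $\Pi_m$ under $Q$, set to zero on null cells. Put
\[
g_m(x,y)=\int_0^T|\overline\phi_t-\phi^m_t|(x,y)\,dt+\int\!\!\int_0^T|\overline\phi_t-\phi_t^m|(x,y')\,dt\,\nu(dy').
\]
Then $0\le g_m\le4KT$. By martingale convergence and $\nu\ll Q$, we have $g_m\to0$ in $Q\otimes Q$-probability. Moreover,
\[
U\le KT\sum_{A\in\Pi_m}|\widetilde L_n(A)-\nu(A)|+\frac{4KT}n+U_m,\quad U_m:=\frac{\sum_{i\ne j}g_m(Y_i,Y_j)}{n(n-1)}.
\]
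Following Hoeffding \cite{Ho}, write $U_m$ as an average, over permutations of $[n]$, of means of $\lfloor n/2\rfloor$ independent terms. Jensen's inequality gives
\[
\bE_0e^{\kappa nU_m}\le\Big(\int e^{3\kappa g_m}\,d(Q\otimes Q)\Big)^{n/2}.
\]
Choose $\kappa=(L+2)/\varrho$, and then $m$ such that the integral is at most $e^2$. Then $\ell_0(U_m>\varrho)<-L$. Finally, choose $O$ on which the first term in the bound for $U$ is below $\varrho$.
\end{proof}

Let $0<\alpha<1$. For this $O$, or any smaller one, Lemma \ref{lem:girsanov} gives, for large $n$,
\[
\bP_1(\widetilde L_n\in O)\le\bP_\nu(\widetilde L_n\in O)^\alpha\exp\Big(\frac{\alpha\varrho n}{2(1-\alpha)}\Big)+e^{-Ln}.
\]
The same inequality holds with $\bP_1$ and $\bP_\nu$ exchanged. Apply Sanov's theorem under $\bP_\nu$ and shrink $O$. Then let $L\to+\infty$, $\varrho\to0$ and $\alpha\to1$, in this order. We obtain
\begin{equation}\label{eq:local}
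\inf_O\liminf_n\frac1n\log\bP_1(\widetilde L_n\in O)=\inf_O\ell_1(\widetilde L_n\in O)=-I(\nu),
\end{equation}
where the infima are over basic neighborhoods of $\nu\ll Q$.

For arbitrary $\nu$, (\ref{eq:transfer}) and Sanov's theorem under $\bP_0$ bound the middle term by $C-H(\nu\mid Q)/2$. Since $P^\nu$ is equivalent to $Q$, (\ref{eq:local}) also holds when $\nu\not\ll Q$, with all terms equal to $-\infty$. It follows that $I$ is $\tau$-lower semicontinuous and $I\ge H(\cdot\mid Q)/2-C$. So $I$ has compact level sets.

\subsection{Conclusion}

We have $|L_n(h)-\widetilde L_n(h)|\le2\|h\|\,|\sH|/n$. Hence, outside a superexponentially unlikely event, $\widetilde L_n\in O$ implies $L_n\in2O$, where $2O$ is the same basic neighborhood with doubled radius. The lower bound of the LDP now follows from (\ref{eq:local}).

For the upper bound, take a measurable set $A$, a number $a<\inf_{\overline A}I$ and $L>0$. Give each $\nu\in\overline A$ a basic neighborhood $O$ with $\ell_1(\widetilde L_n\in O)\le-a$. Give each $\nu\notin\overline A$ one with $2O\cap A=\emptyset$. In both cases $\ell_1(L_n\in A,\,\widetilde L_n\in O)\le-a$.

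Finitely many of these neighborhoods cover the compact set $\{H(\cdot\mid Q)\le L\}$. By Sanov's theorem and (\ref{eq:transfer}), the event that $\widetilde L_n$ lies outside their union has $\ell_1\le C-L/2$. Letting $L\to+\infty$ gives $\ell_1(L_n\in A)\le-a$, which proves the LDP. Since $Q$ is the only zero of $I$, almost sure weak convergence follows from Borel-Cantelli.\quad$\Box$

\section{Proofs of some additional lemmas}\label{sec:aux}

\subsection{Sparse and dense fields}\label{sub:fields}

We prove Lemma \ref{lem:fields}. Fix $t$ and let
\[
\xi_i=\sum_{j=1}^n\Big(\eps G_{ij}\phi_t(Y_i,Y_j,u_{ij})-\frac1n\overline\phi_t(Y_i,Y_j)\Big).
\]
For $i\notin\sH$, the $i$-th vector in the definition of $R_t$ differs from $\xi_i$ by at most $2K\eps\sum_{j\in\sH}G_{ij}$. For such $i$ the last sum is at most $d^{3/2}$, so
\[
\sum_{i\notin\sH}\Big(\eps\sum_{j\in\sH}G_{ij}\Big)^2\le d^{-1/2}\sum_{j\in\sH}D_j.
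\]
Hence $R_t+|\sH|\le\sum_iN_i$, where
\[
N_i=2|\xi_i|^2\,\Ind{D_i\le d^{3/2}}+(8K^2+1)d^{-1/2}D_i\,\Ind{D_i>d^{3/2}}.
\]
Condition on $Y=(Y_i)$, which is independent of $\sG$ under $\bP_0$. Each pair $(G_{ij},u_{ij})$ appears in at most two of the $N_i$. By Finner's inequality, it suffices to prove that $\bE_0[e^{2\kappa N_i}\mid Y]\le1+C_\kappa/d$.

Given $Y$, $\xi_i$ is a sum of independent centered vectors, so $\bE_0[|\xi_i|^2\mid Y]\le K^2/d$. Also $|\xi_i|\le K(1+\eps D_i)$. On $\{D_i\le8d\}$ we have $N_i=2|\xi_i|^2\le162K^2$, and so $e^{2\kappa N_i}\le1+C_\kappa|\xi_i|^2$. On $\{D_i>8d\}$ we have $N_i\le Cd^{-1/2}D_i$. For $m>8d$, the probability that $D_i\ge m$ is at most $(ed/m)^m\le e^{-m}$. The second event therefore contributes at most
\[
\sum_{m>8d}e^{(2\kappa Cd^{-1/2}-1)m},
\]
which is less than $1/d$ for large $d$.\quad$\Box$

\subsection{An exponential moment for the energy}\label{sub:energy}

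We prove Lemma \ref{lem:energy}. Let
\[
x_i=(b_t^{\widetilde L_n}-b_t)(Y_i)=\frac1n\sum_j\chi_t(Y_i,Y_j).
\]
The summands are bounded by $2K$. Under $\bP_0$, given $Y_i$, those with $j\ne i$ are independent and centered. Hoeffding's inequality, applied to each coordinate, gives $\kappa=\kappa(K,q)>0$ with $\bE_0e^{4\kappa n|x_i|^2}\le2$. By convexity, $\bE_0\exp(4\kappa\sum_i|x_i|^2)\le2$.

We have $\sum_{i\notin\sH}|\eta_i(t)|^2\le2R_t+2\sum_i|x_i|^2$. Lemma \ref{lem:fields} and Cauchy-Schwarz give
\begin{equation}\label{eq:instant}
\bE_0\exp\Big(\kappa\sum_{i\notin\sH}|\eta_i(t)|^2\Big)\le e^{Cn/d}\qquad(t\le T).
\end{equation}

To pass to $\bP_s$, fix an integer $m\ge12T/\kappa$ and a number $x>0$. Put $t_l=lT/m$ and $y_l=2^{l-m}x$. If $V_T\ge x$, consider the first $l$ with $V_{t_l}\ge y_l$. This shows that one of the events
\[
A_l=\{V_{t_{l-1}}<y_l/2,\ V_{t_l}\ge y_l\},\qquad 1\le l\le m,
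\]
occurs. By (\ref{eq:instant}), Jensen's inequality on $[t_{l-1},t_l]$ and Markov's inequality,
\[
\bP_0(A_l)\le\exp\Big(\frac{Cn}d-\frac{\kappa my_l}{2T}\Big)\le e^{Cn/d-6y_l}.
\]
The event $A_l$ is determined at the first time $V$ reaches $y_l$. At that time, the energy between $\bP_s$ and $\bP_0$ is $s^2y_l\le4y_l$. Lemma \ref{lem:girsanov} with $\alpha=1/2$ gives $\bP_s(A_l)\le e^{Cn/d-y_l}$. Therefore
\[
\bP_s(V_T\ge x)\le m\exp(Cn/d-2^{-m}x).
\]
Integrating this tail, and using $n\ge d$, proves the lemma with $\kappa_0=2^{-m-1}$.\quad$\Box$

\appendix

\section{Appendix: a saddle point estimate}\label{app:saddle}

We prove Lemma \ref{lem:saddle}. Constants here are absolute. For $|x|\le3/2$, Cauchy's estimate gives $|xA'(x)-x|\le3\varrho$. By Rouch\'e's theorem, for small $\varrho$ the equation $xA'(x)=1$ has a unique root $x_A$ in $|x-1|<1/2$. The root is simple, so it depends holomorphically on parameters, and $|x_A-1|\le3\varrho$. Set
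\[
\Psi(A)=A(x_A)-1-\Log x_A.
\]
The point $x_A$ is critical for $A-\Log$. Along the segment $A^t=(1-t)A_1+tA_2$ we thus have
\[
\frac{d}{dt}\Psi(A^t)=(A_2-A_1)(x_{A^t}).
\]
This gives the Lipschitz bound. Taking $A_1(x)=x$, for which $\Psi=0$, and $A_2=A$ gives $\Psi(A)=A(1)-1+O(\varrho^2)$.

Cauchy's formula on the circle through $x_A$ reads
\[
Z_n(A)e^{-n\Psi(A)}=\frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^\pi e^{ng(t)}dt,\qquad g(t)=A(x_Ae^{\ii t})-A(x_A)-\ii t.
\]
For $A(x)=x$ the left side equals $1$, and $g$ becomes $g_0(t)=e^{\ii t}-1-\ii t$. In general, $g-g_0$ and its derivative vanish at $0$, and $|(g-g_0)''|\le C\varrho$. So $|g-g_0|\le C\varrho t^2$. Since $\Re g_0(t)\le-2t^2/\pi^2$, for small $\varrho$ we get
\[
|Z_n(A)e^{-n\Psi(A)}-1|\le C\sqrt n\int_{-\pi}^\pi n\varrho\,t^2e^{-nt^2/\pi^2}dt\le C\varrho.
\]
This is at most $1/4$ if $\varrho_0$ is small enough.\quad$\Box$

\end{document}
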